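\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\df}{\mathrm{d}}
\newcommand{\w}{\wedge}
\newcommand{\Lie}{\pounds}
\newcommand{\R}{\mathbb{R}}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}

\title{When does the electromagnetic field inherit the spacetime symmetries in higher dimensions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how an electromagnetic field can fail to inherit a symmetry of the metric in every dimension $D\neq4$ and every covariant metric theory of gravity. There are just two mechanisms, rotation of a null polarization and rotation of a degenerate magnetic field. Neither exists for $D=3$, and both occur for each $D\ge5$. In five-dimensional Einstein--Maxwell--Chern--Simons theory without a cosmological constant, all non-null fields inherit all symmetries if and only if the Chern--Simons coupling is, in absolute value, at least that of minimal supergravity. We also prove inheritance of stationarity and of rotational symmetries for asymptotically flat black holes in every $D\ge5$, under hypotheses that allow ergoregions and degenerate horizons.
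\end{abstract}

\section{Introduction}

Most constructions of charged spacetimes, and most uniqueness theorems for them, begin by giving the electromagnetic field the same symmetries as the metric. We ask when this is forced by the field equations.

Let $(M,g_{ab},F_{ab})$ be a smooth oriented spacetime of dimension $D\ge3$ and signature $(-+\dots+)$. The gravitational equation is
\begin{equation}\label{ET}
E_{ab}=8\pi T_{ab},\qquad 4\pi T_{ab}=F_{ac}F_b{}^c-\tfrac14\,g_{ab}F_{cd}F^{cd},
\end{equation}
where $E_{ab}$ is any tensor built covariantly from the metric, the Levi-Civita tensor, the curvature and its derivatives. The electromagnetic equations are
\begin{equation}\label{MCS}
\df F=0,\qquad \df{*F}=\begin{cases}-\mu\,F^{\w m}, & D=2m+1,\\ 0, & D\text{ even},\end{cases}
\end{equation}
with a constant Chern--Simons coupling $\mu$. For example, Einstein gravity has
\begin{equation}\label{Ein}
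E_{ab}=R_{ab}-\tfrac12Rg_{ab}+\Lambda g_{ab},
\end{equation}
and the choice $D=5$, $\Lambda=0$, $\mu^2=4/3$ gives the bosonic sector of minimal supergravity \cite{GGHPR}.

The field \emph{inherits} the symmetry generated by a Killing vector field $\xi^a$ if $\Lie_\xi F=0$. In four dimensions one only has $\Lie_\xi F=\beta\,{*F}$, and there are solutions with $\beta\neq0$ \cite{MW,WY,Tod}. For the stationary Killing field of an asymptotically flat Einstein--Maxwell spacetime, a constant $\beta\ne0$ was excluded by Chru\'sciel, Nguyen, Tod and Vasy \cite{CNTV}. In three dimensions Cvitan, Dominis Prester and Smoli\'c \cite{CDS} proved that inheritance always holds, and asked what happens in higher dimensions. Barja\v si\'c, Gulin and Smoli\'c \cite{BGS} gave an algebraic proof of that theorem and extended it to nonlinear electrodynamics (see also \cite{KT}). For $D>4$ they obtained the constraint $\Lie_\xi(F_{ac}F_b{}^c)=0$, and left open the problem of finding $\Lie_\xi F$ itself. Higher-dimensional algebraic Rainich theory \cite{BS,BH} is closely related, but it asks which tensors $T_{ab}$ come from a 2-form, and not how the 2-form can vary.

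We prove three theorems. Theorem \ref{local} gives the form of $\Lie_\xi F$ for every $D\neq4$, and contains the theorem of \cite{CDS} as its simplest case. Theorem \ref{five} is a local inheritance theorem in five dimensions, with a sharp threshold in $\mu$. Theorem \ref{bh} is a global one for stationary spacetimes in every $D\ge5$, with arbitrary $E_{ab}$ and $\mu$.

\section{Symmetry inheritance}

We regard 2-forms as skew endomorphisms of the tangent space, with $(x\w y)^a{}_b=x^ay_b-y^ax_b$, and put
\[
S^a{}_b=F^a{}_cF^c{}_b,\qquad G=\Lie_\xi F .
\]
Then $4\pi T=-S+\frac14(\operatorname{tr}S)\,\mathrm{id}$ and $4\pi\operatorname{tr}T=(\frac D4-1)\operatorname{tr}S$. Hence $T$ determines $S$ when $D\ne4$. The flow of $\xi$ preserves $E_{ab}$, so it preserves $T$ and $S$.

By the classification of skew endomorphisms of a Lorentzian vector space (see \cite[section 2]{MP}), at each point there is an orthogonal $F$-invariant splitting
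\begin{equation}\label{split}
T_xM=V_0\oplus\bigoplus_i W_i,\qquad F=F_0+\sum_i\lambda_iJ_i .
\end{equation}
The $\lambda_i>0$ are distinct, each $W_i$ is spacelike, and $J_i$ is an orthogonal complex structure on $W_i$. The subspace $V_0$ contains a timelike vector, and $F_0=F|_{V_0}$ is of one of three types:
\begin{itemize}
\item \emph{zero}, and then $S|_{V_0}=0$;
\item \emph{electric}, $F_0=\epsilon\,z_0\w z_1$ with $\epsilon\neq0$ and $z_0,z_1$ an orthonormal basis of a timelike plane, and then $S|_{V_0}$ is $\epsilon^2$ times the projector onto that plane;
\item \emph{null}, $F_0=k\w e$ with $k\ne0$ null and $e\perp k$ unit, and then $S|_{V_0}=-k\otimes k$.
\end{itemize}
The eigenvalues of $S$ on $V_0$ are non-negative, so $W_i=\ker(S+\lambda_i^2)$. Thus $S$ alone fixes the splitting, the numbers $\lambda_i$ and the type of $F_0$. We call $F$ itself null if $F=k\w e$.

\begin{tm}\label{local}
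Let $(M,g_{ab},F_{ab})$ be a solution of \eqref{ET} with $D\ne4$, and let $\xi^a$ be a Killing vector field. Then at every point
\begin{equation}\label{main}
\Lie_\xi F=k\w p+\sum_iG_i ,
\end{equation}
where
\begin{itemize}
\item[(a)] the first term is absent unless $F_0=k\w e$ is null and $\dim V_0\ge4$, in which case $p\in V_0$ is orthogonal to $k$ and $e$;
\item[(b)] $G_i$ is a 2-form on $W_i$ with $G_iJ_i+J_iG_i=0$, and $G_i=0$ if $\dim W_i=2$.
\end{itemize}
If $D=2m+1$, then also $\Lie_\xi(F^{\w m})=0$. Consequently, if $F$ solves \eqref{MCS}, then $\Lie_\xi F$ is closed and co-closed for any $\mu$.
\end{tm}

We call the two terms in \eqref{main} the null part and the magnetic part of $G$. The idea of the proof is to follow the flow of $\xi$ inside one tangent space. This way the splitting \eqref{split}, which need not be continuous on $M$, is never differentiated.

\begin{proof}
Let $\varphi_s$ be the local flow of $\xi$ and fix $x\in M$. The forms $F_s=(\varphi_s^*F)_x$ make up a smooth curve of skew square roots of the same $S$, with derivative $G$ at $s=0$. They all have the same splitting \eqref{split}.

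On $W_i$ we differentiate $F_s^2=-\lambda_i^2$ and get $G_iJ_i+J_iG_i=0$. On a plane all skew endomorphisms commute, so there $G_i=0$.

On $V_0$, in the zero and electric cases, $S$ determines $F_s$ up to sign, so $F_s|_{V_0}$ is constant. In the null case $S$ determines $k$ up to sign. Therefore $F_s|_{V_0}=k\w e_s$, where $e_s$ is a smooth curve on the unit sphere of the Euclidean space $(k^\perp\cap V_0)/\R k$. Its derivative $p$ is orthogonal to $e$. That space has dimension $\dim V_0-2$, so $p$ vanishes unless $\dim V_0\ge4$.

Finally let $D=2m+1$. The rank of $F_s$ does not depend on $s$. If it is less than $2m$, then $F_s^{\w m}=0$. If it equals $2m$, then $\dim V_0$ is $1$ or $3$, so $F_s|_{V_0}$ is constant. The top exterior power of $F_s|_{W_i}$ is a fixed multiple of the volume form of $W_i$ up to sign, so it is constant too. In both cases $F_s^{\w m}$ is constant. The last claim follows by applying $\Lie_\xi$ to \eqref{MCS}.
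\end{proof}

For $D=3$ neither term of \eqref{main} has room to exist, and we recover the theorem of \cite{CDS}. For $D\ge5$, a field whose nonzero eigenvalues are simple inherits all symmetries unless $F_0$ is null. Both terms do occur in Einstein gravity with $\Lambda=0$ in every $D\ge5$, as the following elementary solutions show.

\emph{The null part.} Take the plane wave
\begin{equation}\label{pw}
g=2\,\df w\,\df v-\frac{2|x|^2}{D-2}\,\df w^2+|\df x|^2,\qquad F=\df w\w\df x^1,\qquad x\in\R^{D-2}.
\end{equation}
Here $R_{ab}=8\pi T_{ab}=2\,\nabla_aw\nabla_bw$, and \eqref{MCS} holds for any $\mu$. Rotations of $x$ are isometries, and they produce every $k\w p$ allowed by (a). Four-dimensional versions are well known \cite{CNTV}.

\emph{The magnetic part.} Split $\R^{D-1}$ into Euclidean blocks $W_i$ with coordinates $x_i$ and a remaining block with coordinates $x_0$. Take
\[
g=-\df t^2+\sum_{i\ge0}a_i(t)^2|\df x_i|^2,\qquad F=\sum_{i\ge1}\lambda_iJ_i,
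\]
where $F$ has constant components. This form is closed and co-closed, and $T_{ab}$ is isotropic in each block and has no energy flux. The spatial Einstein equations are a regular second-order system of ordinary differential equations for the $a_i$. The data $a_i(0)=1$, $\dot a_i(0)=H_0$ with $(D-1)(D-2)H_0^2=16\pi T_{tt}$ satisfy the constraint, which is then preserved by the Bianchi identity.

Given $G_i$ as in (b), the map $A=G_iJ_i/(2\lambda_i)$ is skew. The rotation it generates is an isometry, and at $t=0$ it gives $\Lie_\xi F=[F,A]=G_i$. So when $\mu=0$, every purely magnetic $F$ occurs together with every $G$ allowed by Theorem \ref{local}. If $D\ge6$ and $F$ has rank four, the Chern--Simons term vanishes, and these are solutions for every $\mu$.

\section{Five dimensions}

The last examples leave out $D=5$ with $\mu\ne0$. In that case the Chern--Simons term can enforce inheritance.

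\begin{tm}\label{five}
Let $(M,g_{ab},F_{ab})$ be a five-dimensional solution of \eqref{ET}--\eqref{Ein} with $\Lambda\ge0$ and $\mu^2\ge4/3$. Then every Killing vector field satisfies $\Lie_\xi F=0$ at every point where $F$ is not null. For $\Lambda=0$ and each $\mu^2<4/3$ there is a solution with a nowhere null, non-inheriting field.
\end{tm}

The exception for null fields is necessary, because of \eqref{pw}. The proof runs as follows. A non-inheriting, non-null field gravitates like dust. The Chern--Simons term forces the dust to be shear-free and to rotate at no less than a certain rate, and for $\mu^2\ge4/3$ the Einstein equations cannot support that rotation. The third step adapts the method of Ellis's shear-free dust theorem in four dimensions \cite{Ellis,SSS}.

\begin{proof}
Assume $\Lambda\ge0$ and $\mu^2\ge4/3$, and suppose that $G\ne0$ at a point where $F$ is not null. If the null part of $G$ were nonzero, $V_0$ would be the whole tangent space and $F$ would be null. So there is a single $W_i$, of dimension four, and $F\w F\neq0$. We work in a connected neighbourhood on which $G\ne0$ and $F\w F\ne0$. There $F=bJ$, where $b>0$ and $J$ is an orthogonal complex structure on $u^\perp$ for a smooth unit timelike field $u^a$.

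Put $h_{ab}=g_{ab}+u_au_b$, and call a form horizontal if $i_u$ annihilates it. Orient $u^\perp$ so that $F$ is self-dual for the Hodge operator $\star$ of $h$. For horizontal 2-forms write $\langle A,B\rangle=A_{ab}B^{ab}$, which is positive definite. Then $\langle F,F\rangle=4b^2$ and $8\pi T_{ab}=2b^2u_au_b$ (this dust form is noted in \cite{BS}). Hence
\begin{equation}\label{Ric}
R_{ab}=2b^2u_au_b+\tfrac23(b^2+\Lambda)g_{ab},\qquad \Lie_\xi u=0,\qquad \Lie_\xi b=0 .
\end{equation}

(1) \emph{The rotation is bounded below.} Since ${*F}=\pm u\w F$, equations \eqref{MCS} give
\[
\df u\w F=\mp\mu\,F\w F .
\]
Contraction with $u$ gives $(i_u\df u)\w F=0$. As $F$ is non-degenerate on $u^\perp$, we get $i_u\df u=0$. So $u$ is geodesic, the vorticity $\omega=\frac12\df u$ is horizontal, and
\begin{equation}\label{omF}
\langle\omega,F\rangle=\mp2\mu b^2\neq0 .
\end{equation}
Let $G'=\Lie_\xi G$. Since $\Lie_\xi$ preserves $u$ and $h$, the forms $F$, $G$ and $G'$ are all closed, horizontal and self-dual. Applying $\Lie_\xi$ twice to \eqref{omF} and to $\langle F,F\rangle=4b^2$, we find
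\begin{equation}\label{prod}
\langle\omega,G\rangle=\langle\omega,G'\rangle=\langle F,G\rangle=0,\qquad \langle F,G'\rangle=-\langle G,G\rangle\ne0 .
\end{equation}
In particular $\omega$ is not proportional to $F$. The Cauchy--Schwarz inequality in \eqref{omF} is therefore strict, $\langle\omega,\omega\rangle>\mu^2b^2$, and
\begin{equation}\label{Q}
Q:=\langle\omega,\omega\rangle-\tfrac43b^2>\left(\mu^2-\tfrac43\right)b^2\ge0 .
\end{equation}

(2) \emph{The shear vanishes.} Suppose $c_1F+c_2G+c_3G'=0$. Pairing with $\omega$ gives $c_1=0$, pairing with $F$ then gives $c_3=0$, and so $c_2=0$. Thus the three forms span the self-dual horizontal 2-forms. Being closed and horizontal, they are invariant under the flow of $u$. In four dimensions the space of self-dual 2-forms determines the conformal class of the metric \cite[section 1.1]{DK}. Hence $\Lie_uh=2Hh$ for some function $H$, that is,
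\begin{equation}\label{nablau}
\nabla_au_b=Hh_{ab}+\omega_{ab}.
\end{equation}

(3) \emph{The Einstein equations are violated.} For a function $f$ let $\dot f=u^a\nabla_af$, and let $\bar\df f=\df f+\dot f u$ be its horizontal gradient. Since $\Lie_uu_a=0$, we have $\Lie_u\bar\df f=\bar\df\dot f$. Inserting \eqref{nablau} into the Ricci identity gives
\[
R_{ba}u^a=-3(\bar\df H)_b+4(\dot H+H^2)u_b+\nabla^a\omega_{ba}.
\]
Let $j$ be the horizontal part of $\nabla^a\omega_{ba}$. Its other component is $u^b\nabla^a\omega_{ba}=\langle\omega,\omega\rangle$. Comparing with \eqref{Ric}, we obtain
\begin{equation}\label{Ray}
3\,\bar\df H=j,\qquad 4(\dot H+H^2)=Q+\tfrac23\Lambda .
\end{equation}

The form $\omega$ is closed and horizontal, so $\Lie_u\omega=0$. The operator $\star$ is conformally invariant on 2-forms, so $\Lie_u{\star\omega}=0$. It follows that $\df{\star\omega}$ is horizontal and invariant under the flow of $u$. From ${*\omega}=\pm u\w{\star\omega}$ we get $j=\pm{\star\df{\star\omega}}$. On 3-forms, $\star$ is multiplied by $a^{-2}$ when $h$ is multiplied by $a^2$, so $\Lie_uj=-2Hj$.

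The first equation in \eqref{Ray} now gives $\bar\df\dot H=-2H\,\bar\df H$, which says that $\bar\df(\dot H+H^2)=0$. By the second equation $\bar\df Q=0$, that is, $\df Q=-\dot Q\,u$. The horizontal part of the exterior derivative of this relation is $\dot Q\,\omega=0$, so $\dot Q=0$.

On the other hand, $\langle\omega,\omega\rangle$ and $4b^2$ are squared norms of 2-forms invariant under the flow of $u$. Hence $\dot Q=-4HQ$. Since $Q>0$, we conclude that $H=0$. Then \eqref{Ray} gives $Q=-\frac23\Lambda\le0$, which contradicts \eqref{Q}.

(4) \emph{Sharpness.} Let $\Lambda=0$ and $\mu^2<4/3$. We use the five-dimensional G\"odel metric of \cite{GGHPR},
\[
g=-(\df t+\varpi)^2+|\df x|^2,\qquad \varpi=\tfrac c2\,(x^1\df x^2-x^2\df x^1+x^3\df x^4-x^4\df x^3),
\]
with a constant $c\ne0$. For $u=\partial_t$ its Ricci tensor is $c^2u_au_b+\frac12c^2h_{ab}$, which has the form \eqref{Ric} with $b^2=\frac34c^2$. We tilt the magnetic field away from the vorticity and set
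\[
F=b\cos\vartheta\,(\df x^1\w\df x^2+\df x^3\w\df x^4)+b\sin\vartheta\,(\df x^1\w\df x^3-\df x^2\w\df x^4).
\]
For every constant $\vartheta$ this form is closed and self-dual, and has $8\pi T_{ab}=2b^2u_au_b$. The remaining equation in \eqref{MCS} reduces to $c\cos\vartheta=\pm\mu b$, with the sign fixed by the orientation. Since $|\mu b/c|<1$, it has a solution with $\sin\vartheta\neq0$. The Killing field $\xi=x^1\partial_2-x^2\partial_1$ then gives
\[
\Lie_\xi F=-b\sin\vartheta\,(\df x^2\w\df x^3+\df x^1\w\df x^4)\ne0 . \qedhere
\]
\end{proof}

\section{Stationary black holes}

We return to arbitrary $E_{ab}$ and $\mu$, and let $D\ge5$. Consider a time-oriented solution of \eqref{ET} and \eqref{MCS} on $N=\R\times\Sigma$, smooth up to the boundary, for which $\partial_t$ is a Killing vector field. Nothing is assumed about the time dependence of $F$.

Choose a $t$-independent unit timelike field $n^a$, parallel to $\partial_t$ near infinity. Let $|\cdot|$ be the norm defined by the Riemannian metric $g_{ab}+2n_an_b$. For any 2-form $A$,
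\begin{equation}\label{norm}
|A|^2=A_{ab}A^{ab}+4g(An,An),\qquad 2g(An,An)\le|A|^2 .
\end{equation}
In particular $|F|^2=16\pi T_{ab}n^an^b$, so $|F|$ is independent of $t$. We make the following assumptions.

\begin{itemize}
\item[(i)] $\Sigma$ is connected and is the union of a compact set and an end with coordinates $x\in\R^{D-1}$, $r=|x|\ge r_0$. On the end, $g_{ab}-\eta_{ab}=O(r^{-\alpha})$ and $\partial_cg_{ab}=O(r^{-1-\alpha})$ for some $\alpha>0$. We extend $r$ to a smooth positive function on $\Sigma$.
\item[(ii)] The boundary $\partial N$ is empty or null, and $E_{ab}\ell^a\ell^b=0$ for its null normal $\ell^a$.
\item[(iii)] $\int_\Sigma r|F|^2<\infty$.
\item[(iv)] $\Gamma$ is a connected Lie group of isometries of $N$ that contains the time translations in its centre, and its generators satisfy $|\xi|=O(r)$.
\end{itemize}

For a black hole, $N$ is the exterior together with the future event horizon, which may be disconnected or degenerate. Condition (ii) holds on every Killing horizon in Einstein gravity, by the Raychaudhuri equation. It also holds on a bifurcate Killing horizon in any covariant theory: if $\ell^a$ is the horizon Killing field, $E_{ab}\ell^a\ell^b$ is constant along the generators and vanishes on the bifurcation surface. Condition (iii) follows from the Coulomb fall-off $F=O(r^{2-D})$, precisely because $D\ge5$. Condition (iv) covers time translations and rotations.

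Consider the interior points of $N$ at which \emph{some} generator of $\Gamma$ is timelike. They form an open set, and we let $N_0$ be its connected component containing the asymptotic region.

\begin{tm}\label{bh}
Under assumptions (i)--(iv), every generator $\xi^a$ of $\Gamma$ has the following properties.
\begin{itemize}
\item[(a)] The magnetic part of $\Lie_\xi F$ vanishes everywhere on $N$.
\item[(b)] $\Lie_\xi F=0$ on $N_0$.
\end{itemize}
In particular, $F$ inherits all the symmetries in $\Gamma$ throughout $N$ if $N_0$ is dense, or if $g$ and $F$ are analytic in the interior of $N$.
\end{tm}

The set $N_0$ is the whole interior when $\partial_t$ is timelike there. It is also the whole interior when the orbits of the stationary and axial symmetries are timelike outside the horizon, as in the Myers--Perry geometries \cite{MyP}. In that case it includes the ergoregion.

The magnetic part is removed by a divergence identity. The null part is removed near infinity by a multiplier of Morawetz type \cite{Mor}, and then on $N_0$ by unique continuation. We need two lemmas. The first controls the current in the divergence identity, however strongly the spaces $W_i$ are boosted relative to $n$.

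\begin{lm}\label{alg}
We have $G_{ab}G^{ab}=\gamma^2$ for some $\gamma\ge0$, and $\gamma=0$ exactly where the magnetic part of $G$ vanishes. The endomorphism $P=GF$ is skew, annihilates $V_0$, and satisfies $|P|\le2\gamma|F|$.
\end{lm}

\begin{proof}
The null part does not contribute to $G_{ab}G^{ab}$. Thus $\gamma^2=\sum_i\gamma_i^2$, where $\gamma_i$ is the Euclidean norm of $G_i$ on $W_i$.

Since $p\perp k,e$, we have $(k\w p)(k\w e)=0$ as a product of endomorphisms. So $P=\sum_i\lambda_iG_iJ_i$, which is skew by Theorem \ref{local}(b) and annihilates $V_0$. The eigenvalues of $F$ are bounded in modulus by $|F|$, so
\[
P_{ab}P^{ab}=\sum_i\lambda_i^2\gamma_i^2\le\gamma^2|F|^2 .
\]
Decompose $n=n_0+\sum_in_i$ according to \eqref{split}. The vector $n_0$ is timelike and $Fn_0\perp n_0$, so $g(Fn_0,Fn_0)\ge0$. Therefore
\[
g(Pn,Pn)\le\gamma^2\sum_ig(Fn_i,Fn_i)\le\gamma^2g(Fn,Fn)\le\tfrac12\gamma^2|F|^2 .
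\]
Now \eqref{norm} gives $|P|^2\le3\gamma^2|F|^2$.
\end{proof}

The second lemma is a simple instance of unique continuation for wave equations with time-independent coefficients (compare \cite{Tat}). We derive it from Aronszajn's theorem \cite{Aro}: if $\mathcal A$ is a second-order elliptic operator with smooth real coefficients on a connected domain, and $f\in H^2_{\rm loc}$ satisfies $|\mathcal Af|\le C(|f|+|\partial f|)$ locally and vanishes on a nonempty open set, then $f=0$. This holds also for $f$ with values in a separable Hilbert space, because the underlying Carleman inequality can be summed over an orthonormal basis.

\begin{lm}\label{uc}
Let $\Omega\subset\R^{D-1}$ be open and connected. Let $\R\times\Omega$ carry a Lorentzian metric for which $\partial_s$, with $s\in\R$, is a timelike Killing field. Let $\Delta$ be a smooth closed and co-closed 2-form whose components are bounded on $\R\times K$ for each compact $K\subset\Omega$. If $\Delta$ vanishes on $\R\times\Omega'$ for a nonempty open $\Omega'\subset\Omega$, then $\Delta=0$.
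\end{lm}

\begin{proof}
The components of $\Delta$ satisfy a linear system with principal part $g^{ab}\partial_a\partial_b$ and $s$-independent coefficients. The operator $\mathcal A=g^{ij}\partial_i\partial_j$ on $\Omega$ is elliptic, because $\partial_s$ is timelike.

Let $f$ be the convolution of $\Delta$, in the variable $s$, with a Schwartz function $\psi$ whose Fourier transform has compact support. Then $f$ solves the same system. We view it as a function on $\Omega$ with values in $\mathcal H=L^2(\R,(1+s^2)^{-1}\df s)\otimes\Lambda^2\R^D$.

Choose a Schwartz function $\psi_1$ with $\hat\psi_1=1$ on the support of $\hat\psi$. Then $\partial_sf$ is the convolution of $f$ with $\psi_1'$, and this convolution is a bounded operator on $\mathcal H$. The system therefore takes the form $\mathcal Af=B^i\partial_if+Bf$, with bounded operators $B^i$, $B$ depending smoothly on the point of $\Omega$. Interior elliptic regularity gives $f\in H^2_{\rm loc}(\Omega;\mathcal H)$, and Aronszajn's theorem gives $f=0$. Letting $\psi$ tend to the delta function, we get $\Delta=0$.
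\end{proof}

\begin{proof}[Proof of Theorem \ref{bh}]
Let $\chi_L=\eta(t/L)\,\eta(r/L)$, where $0\le\eta\le1$ is smooth, equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. Then $|\df\chi_L|\le C/L$. Throughout, $C$ denotes constants independent of $L$.

(1) \emph{The magnetic part.} By Theorem \ref{local}, $\nabla^aG_{ab}=0$. Since $\df F=0$, we also have $G=\df(i_\xi F)$. Hence the current
\[
I_a=G_{ab}(i_\xi F)^b=-P_{ab}\xi^b
\]
satisfies
\begin{equation}\label{div}
\nabla^aI_a=\tfrac12G_{ab}G^{ab}=\tfrac12\gamma^2 .
\end{equation}

This current has no flux through $\partial N$. Indeed, (ii) gives $g(F\ell,F\ell)=0$. As $F\ell\perp\ell$, the vector $F\ell$ is proportional to $\ell$. So $\ell$ is an eigenvector of $S$ with a non-negative eigenvalue, and lies in $V_0$. By Lemma \ref{alg}, $P\ell=0$ and therefore $I_a\ell^a=0$.

Multiply \eqref{div} by $\chi_L^2$ and integrate over $N$. Lemma \ref{alg} gives
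\[
\tfrac12\int_N\chi_L^2\gamma^2\le4\int_N\chi_L\gamma\,|\df\chi_L|\,|F|\,|\xi| .
\]
Both $|F|$ and $|\xi|$ are independent of $t$. By the Cauchy--Schwarz inequality,
\[
\int_N\chi_L^2\gamma^2\le64\int_N|\df\chi_L|^2|F|^2|\xi|^2\le C\int_{\Sigma\cap\{r\le2L\}}\frac rL\;r|F|^2 .
\]
The right-hand side tends to zero as $L\to\infty$, by (iii) and dominated convergence. Thus $\gamma=0$, which proves (a).

(2) \emph{The null part near infinity.} Fix $\varphi\in\Gamma$ and let $\Delta=\varphi^*F-F$. Join $\varphi$ to the identity by a path in $\Gamma$. By (a), the restrictions of the pulled-back field to the spaces $W_i$ are constant along this path. So at each point $\Delta$ is zero or has the form $k\w(e'-e)$. By Theorem \ref{local}, $\Delta$ is closed and co-closed.

The tensor $\Theta_{ab}=\Delta_{ac}\Delta_b{}^c$ is therefore divergence-free. At each point it equals $\kappa_a\kappa_b$ for some $\kappa^a$ that is null or zero. The fields $\varphi^*F$ and $F$ have the same energy-momentum tensor, so
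\begin{equation}\label{bound}
|\varphi^*F|=|F|,\qquad|\Delta|\le2|F| .
\end{equation}

Far out on the end, the Euclidean length $|\vec\kappa|$ of the spatial part of $\kappa$ is comparable to $|\Delta|$. By (i),
\[
\kappa^a\kappa^b\nabla_a\nabla_br=\frac{|\vec\kappa|^2-(\kappa^a\nabla_ar)^2}{r}+O(r^{-1-\alpha})\,|\vec\kappa|^2 .
\]
Let $\sigma(r)\le1$ be smooth and non-decreasing, zero for $r\le R$ and positive for $r>R$. Put $X_a=r\sigma\nabla_ar$. If $R$ is large enough, independently of $\varphi$, then
\[
\nabla_a(\Theta^{ab}X_b)=(\sigma+r\sigma')(\kappa^a\nabla_ar)^2+r\sigma\,\kappa^a\kappa^b\nabla_a\nabla_br\ge\tfrac12\sigma|\vec\kappa|^2 .
\]
Multiplying by $\chi_L$ and integrating, we get
\begin{equation}\label{mor}
\int_N\chi_L\,\sigma|\Delta|^2\le C\int_Nr|\df\chi_L|\,\sigma|\Delta|^2 .
\end{equation}
By \eqref{bound} the right-hand side is at most $C\int_\Sigma r|F|^2$. Hence $\sigma|\Delta|^2$ is integrable over $N$. But $r|\df\chi_L|$ is bounded, and vanishes where $|t|<L$ and $r<L$. So the right-hand side of \eqref{mor} tends to zero, and $\Delta=0$ for $r>R$.

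(3) \emph{Continuation.} Let $Z$ be the interior of the set of points at which $\varphi^*F=F$ for all $\varphi\in\Gamma$. It contains the region $r>R$. It is invariant under $\Gamma$, because $\varphi^*F=F$ at $\phi(x)$ exactly when $(\varphi\circ\phi)^*F=\phi^*F$ at $x$.

Let $x\in N_0$ lie in the closure of $Z$. Choose a generator $\zeta$ that is timelike at $x$, with flow $\phi_s$. Choose a small hypersurface disc $\Omega$ through $x$, on which $\zeta$ is timelike and transversal. The flow defines a local diffeomorphism $\R\times\Omega\to N$. Since $Z$ is invariant, $\Omega'=Z\cap\Omega$ is nonempty.

For any $\varphi\in\Gamma$, the pull-back of $\varphi^*F-F$ to $\R\times\Omega$ vanishes on $\R\times\Omega'$. Its components at $(s,y)$ are those of $(\varphi\circ\phi_s)^*F-\phi_s^*F$ at $y$, so they are bounded in $s$ by \eqref{bound}. By Lemma \ref{uc} it vanishes identically, and so $x\in Z$. Thus $Z\cap N_0$ is nonempty, open and closed in $N_0$, which proves (b).

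If $N_0$ is dense, the last assertion follows by continuity. In the analytic case $\xi$ is analytic, hence so is $\Lie_\xi F$, and it vanishes on an open set.
\end{proof}

Theorem \ref{bh} differs from the four-dimensional result of \cite{CNTV} in both hypotheses and conclusions. That result needs only an asymptotically flat end, whereas we use the whole exterior. In return, ours covers rotations as well as time translations, reaches into the ergoregion, and holds for any covariant gravitational equation. Some asymptotic condition is indispensable, since the non-inheriting G\"odel solutions above are stationary.

\section{Final remarks}

Outside four dimensions, formula \eqref{main} takes the place of the duality rotation $\Lie_\xi F=\beta\,{*F}$. Each of its terms needs a subspace of dimension at least four, which explains the three-dimensional theorem. For $D\ge6$ both terms occur whatever the Chern--Simons coupling. For $D=5$ and $\Lambda=0$ the magnetic term can occur exactly when the coupling is below the supergravity value. Within the stationary class, Theorem \ref{bh} justifies the usual invariant ansatz for the electromagnetic field of an asymptotically flat higher-dimensional black hole.

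Two questions are not settled here. The first concerns $D=5$ with $\Lambda<0$ and $\mu^2\ge4/3$, which includes gauged supergravity. The proof of Theorem \ref{five} shows that a non-null, non-inheriting field would have $u^a$ as a unit Killing field and would satisfy $(\mu^2-\frac43)b^2<-\frac23\Lambda$. We do not know whether such solutions exist. The second concerns smooth black holes for which $N_0$ is not dense. There Theorem \ref{bh} leaves open the possibility of a purely null $\Lie_\xi F$ supported outside $N_0$.

\end{document}
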